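\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}

\title{Color Fault-Tolerant Spanners: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the optimal size bounds for spanners that tolerate the failure of $f$ color classes, due to [Petruschka, Sapir and Tzalik, ITCS 2024]. For $n$ vertices and stretch $2k-1$, the bounds are:
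\begin{itemize}
\item $O(fn^{1+1/k})$ edges if the colors are on edges,
\item $O(f^{1-1/k}n^{1+1/k})$ edges if they are on vertices, and
\item $O(f^{2-1/k}n^{1+1/k})$ edges if they are on both.
\end{itemize}
One argument gives all three. We hash the colors to $6f$ values, and cut each set of equally hashed vertices into small blocks. This splits half of the greedy spanner into a few small graphs of high girth. Conversely, placing random high-girth graphs between blocks gives all three matching lower bounds under the Erd\H{o}s Girth Conjecture.

The same proof shows that the greedy spanner has optimal worst-case size whether or not the conjecture holds. Combined with the edge test of [Bodwin, Dinitz and Robelle, SODA 2021], it also yields these sizes in randomized polynomial time.
\end{abstract}

\section{Introduction}

Consider an undirected graph $G$ with $n\ge 2$ vertices and positive edge weights $w$. A \emph{$t$-spanner} of $G$ is a spanning subgraph in which no distance exceeds $t$ times its value in $G$ \cite{PS89}. A \emph{fault-tolerant (FT)} spanner keeps this guarantee when parts of the graph fail. Failures of individual edges or vertices are the subject of a long line of work, including \cite{CLPR10,DK11,BDPW18,BP19,DR20,BDR21}.

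Petruschka, Sapir and Tzalik \cite{PST24} introduced spanners for correlated failures. The edges, the vertices, or both are colored arbitrarily, and all elements of one color fail together. For a set $F$ of colors, $G-F$ is obtained from $G$ by deleting every edge that carries a color of $F$, either on itself or on an endpoint.

\begin{definition}[CFT Spanner \cite{PST24}]
A subgraph $H\subseteq G$ is an \emph{$f$-color fault-tolerant ($f$-CFT) $t$-spanner} if $H-F$ is a $t$-spanner of $G-F$ whenever $F$ consists of at most $f$ colors.
\end{definition}

The edge-colored, vertex-colored and mixed settings are abbreviated ECFT, VCFT and MCFT. In the mixed setting, edges and vertices may share colors.

\subsection{Our Contribution}

We give a simpler, self-contained proof of the main theorem of \cite{PST24}.

\begin{theorem}[\cite{PST24}]\label{thm:main}
Let $k,f\ge1$ be integers, and put
\[
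B=\begin{cases}
f\,n^{1+1/k} & \text{in the ECFT setting,}\\
f^{1-1/k}\,n^{1+1/k} & \text{in the VCFT setting,}\\
f^{2-1/k}\,n^{1+1/k} & \text{in the MCFT setting.}
\end{cases}
\]
\begin{enumerate}
\item Each colored $n$-vertex graph or multi-graph has an $f$-CFT $(2k-1)$-spanner with $O(B)$ edges. The hidden constant is absolute.
\item Under the Erd\H{o}s Girth Conjecture, some simple colored $n$-vertex graph requires $\Omega(\min\{B,n^2\})$ edges in every such spanner.
\end{enumerate}
\end{theorem}

To our knowledge, \cite{PST24} contains the only previous proof of the full theorem. The later construction of Parter, Petruschka, Sapir and Tzalik \cite{PPST25} is designed for speed and locality. It covers the ECFT and VCFT settings, and loses a factor $2^{O(k^2)}\log n$ in size. Table~\ref{table:compare} compares our proof with the original one.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{7.2cm}p{5.0cm}@{}}
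\toprule
\textbf{Proof} & \textbf{Upper bound} & \textbf{Lower bound}\\
\midrule
\cite{PST24}, ECFT & Blocking set and color sampling & Inductive packing\\[2pt]
\cite{PST24}, VCFT & Also: removal of monochromatic edges, color bipartition, bipartite Moore Bounds, independence and Jensen's inequality & Quoted from \cite{BDPW18}\\[2pt]
\cite{PST24}, MCFT & Also: a clean-up using the ECFT bound, and a split by the number of colors on an edge & Blow-up of the ECFT instance\\
\midrule
Here, all settings & One union bound and one count & One random graph\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs. Both upper bounds use the FT greedy algorithm and the ordinary Moore Bounds.}\label{table:compare}
\end{table}

\paragraph{By-Products.}
The polynomial-time constructions of \cite{PST24} are deterministic and exceed $B$ by a factor $O(k)$, or $O(k^2)$ in the mixed setting. Using randomization, we remove these factors (Section~\ref{sect:efficient}). Their extension of Theorem~\ref{thm:main} to \emph{color lists} follows from our proof by changing parameters, with no induction (Appendix~\ref{sect:lists}). The proof of Theorem~\ref{thm:main} uses neither of these parts.

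\subsection{Technical Overview}

\paragraph{Upper bounds (Section~\ref{sect:upper}).}
Bodwin and Patel \cite{BP19} bound the FT greedy spanner for vertex faults by finding a high-girth subgraph on about $n/f$ random vertices. With colors, one has to sample whole color classes, and one class may hold most of the vertices. This is the main difficulty in \cite{PST24}, and the additional ingredients in Table~\ref{table:compare} are there to overcome it.

We use a partition in place of a sample. Hash the colors to $O(f)$ values, and sort the spanner edges by the hashes of their colors. By a union bound, we can drop at most half of the edges so that each part has girth $>2k$. The groups of equally hashed vertices may have very uneven sizes. However, \emph{high girth is preserved when a part is split further}, so we may cut each group arbitrarily into blocks of about $n/f$ vertices, even through the middle of a color class. There are still only $O(f)$ blocks. In the VCFT setting, this leaves $O(f^2)$ high-girth graphs on $O(n/f)$ vertices each, which is the desired bound.

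The cutting step is what we add to known tools. The closest earlier technique is that of Bodwin, Dinitz and Robelle \cite{BDR21} for uncolored graphs. Our \emph{fresh} edges adapt the ``good'' edges with which they avoid blocking sets. They also hash vertices to $\Theta(f)$ values and consider pairs of values, in order to derandomize their algorithm. Hashing a few elements away from a fault set likewise underlies the hit-and-miss families of Karthik and Parter \cite{KP21}.

\paragraph{Lower bounds (Section~\ref{sect:lower}).}
We build a graph with the structure found by the upper bound: vertex blocks, with one high-girth graph for each pair of blocks and each edge color. Two ideas come from \cite{PST24}: permuting a high-girth graph at random, and isolating one copy by failing all other colors. We draw all copies at once, so that one expectation replaces the induction, the blow-up and the appeal to \cite{BDPW18}.

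\paragraph{Without the Girth Conjecture.}
Both of our bounds are expressed through the extremal function for girth, and they match whatever this function is (Remark~\ref{rem:unconditional}). In the VCFT and MCFT settings, \cite{PST24} obtain such a match under a concavity assumption.

\section{Preliminaries}\label{sect:prelim}

To treat the settings together, let $\mu=1$ if edges are colored and $\mu=0$ otherwise, and define $\nu$ in the same way for vertices. Then in every setting
\[
B=f^{\mu+\nu(1-1/k)}\,n^{1+1/k}.
\]
Let $D(e)$ be the set of colors on the edge $e$ and on its endpoints. Thus $|D(e)|\le3$, and $e$ survives in $G-F$ exactly when $F\cap D(e)=\emptyset$. We write $[q]=\{1,\dots,q\}$.

Let $\gamma(N)$ be the largest number of edges in an $N$-vertex graph of girth $>2k$, where two parallel edges count as a cycle. This function is non-decreasing. We include a proof of the following folklore estimate.

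\begin{lemma}[Moore Bounds]\label{lem:moore}
$\gamma(N)\le 2N^{1+1/k}$.
\end{lemma}
\begin{proof}
In a graph with more edges, repeatedly delete a vertex of degree at most $2N^{1/k}$. A nonempty graph remains, with all degrees above $N^{1/k}+1$. Each of its vertices starts more than $N$ non-backtracking walks of $k$ steps. Two of these end at the same vertex, so their union contains a cycle of at most $2k$ edges.
\end{proof}

\section{Upper Bounds}\label{sect:upper}

Fix an ordering of $E(G)$ by non-decreasing weight. For $H\subseteq G$ and $e\in E(G)$, let $H_{<e}$ be the spanning subgraph formed by the edges of $H$ that precede $e$. Say that $H$ \emph{needs} $e=\{u,v\}$ if there is a set $F$ of at most $f$ colors with
\begin{equation}\label{eq:need}
F\cap D(e)=\emptyset\qquad\text{and}\qquad \dist_{H_{<e}-F}(u,v)>(2k-1)\,w(e).
\end{equation}
Like \cite{PST24}, we analyze the FT version \cite{BDPW18} of the greedy algorithm of \cite{ADDJS93}.

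\begin{algorithm}[H]
\caption{The FT greedy algorithm}\label{alg:greedy}
\begin{algorithmic}[1]
\State Start with the edgeless graph $H$ on $V(G)$.
\State For each $e\in E(G)$ in order, add $e$ to $H$ if $H$ needs it.
\end{algorithmic}
\end{algorithm}

Since $H_{<e}$ does not change once $e$ is reached, the output consists of exactly the edges it needs. It is therefore a spanner:

\begin{observation}\label{obs:correct}
If $H\subseteq G$ contains every edge it needs, then it is an $f$-CFT $(2k-1)$-spanner.
\end{observation}
\begin{proof}
Let $|F|\le f$. Each edge $e$ of $G-F$ either lies in $H-F$ or is not needed. In both cases, its endpoints are within distance $(2k-1)w(e)$ in $H-F$. Sum this along a shortest path of $G-F$.
\end{proof}

Theorem~\ref{thm:main}(1) now follows from this size bound.

\begin{theorem}\label{thm:upper}
Let $q=6f$, $a=\min\{q^\nu,n\}$ and $b=q^\mu$. The output $H$ of Algorithm~\ref{alg:greedy} satisfies
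\[
|E(H)|\le 8a^2b\cdot\gamma\big(2\lceil n/a\rceil\big)=O(B).
\]
\end{theorem}

\subsection{Hashing and Fresh Edges}

A \emph{hash} is a map $h$ from the colors to $[q]$. In a \emph{random hash}, all values are uniform and independent.

\begin{definition}[Fresh Edge]
Fix $H\subseteq G$ and a hash $h$. The \emph{signature} of $e\in E(G)$ is the set $h(D(e))$. The edge $e$ is \emph{fresh} if $H_{<e}$ has no path between its endpoints that consists of at most $2k-1$ edges, all with the same signature as $e$.
\end{definition}

\begin{lemma}\label{lem:many}
If $H$ needs $e$, then $e$ is fresh with probability at least $1/2$ under a random hash.
\end{lemma}
\begin{proof}
Take $F$ as in \eqref{eq:need}. There are at most $3f$ pairs in $F\times D(e)$, and each consists of two distinct colors. So with probability at least $1-3f/q=1/2$, the set $h(F)$ is disjoint from the signature of $e$. In this event, every edge with that signature survives the failure of $F$. A path violating freshness would then lie in $H_{<e}-F$ and weigh at most $(2k-1)w(e)$, contradicting \eqref{eq:need}.
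\end{proof}

\subsection{Counting the Fresh Edges}

\begin{lemma}\label{lem:few}
For every $H\subseteq G$ and every hash, at most $4a^2b\cdot\gamma(2\lceil n/a\rceil)$ edges of $H$ are fresh.
\end{lemma}
\begin{proof}
Group the vertices by the hash of their color, using a single group if they are uncolored. There are at most $a$ nonempty groups. Cut each group into \emph{blocks} of $s=\lceil n/a\rceil$ vertices, with at most one smaller block left over. This gives at most $n/s+a\le 2a$ blocks.

Classify the fresh edges of $H$ by the two (possibly equal) blocks containing their endpoints and, if edges are colored, by the hash of their own color. There are at most $(2a)^2b$ classes. The edges of one class touch at most $2s$ vertices and have the same signature. They contain no cycle of at most $2k$ edges, since the last edge of such a cycle in our ordering would not be fresh. Hence each class has at most $\gamma(2s)$ edges.
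\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The output $H$ needs all of its edges. By Lemma~\ref{lem:many} and linearity of expectation, some hash makes at least half of them fresh. Lemma~\ref{lem:few} now gives the stated inequality. Since $a\le n$, we have $2\lceil n/a\rceil\le 4n/a$, and Lemma~\ref{lem:moore} yields
\[
|E(H)|=O\big(a^2b\,(n/a)^{1+1/k}\big)=O\big(b\,a^{1-1/k}\,n^{1+1/k}\big)=O(B).\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sect:lower}

We use the Girth Conjecture \cite{Erd63} only to evaluate $\gamma$, and the following form suffices.

\begin{conjecture}[Erd\H{o}s Girth Conjecture]
For each $k\ge 1$, we have $\gamma(N)=\Omega(N^{1+1/k})$ for $N\ge2$.
\end{conjecture}

The next statement gives Theorem~\ref{thm:main}(2) in all three settings. Here $a,b,s$ have the same roles as in Section~\ref{sect:upper}, with values that differ by constant factors.

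\begin{theorem}\label{thm:lower}
Let $t=\lceil f/3\rceil$, $a=\min\{t^\nu,\lfloor n/2\rfloor\}$, $b=t^\mu$ and $s=\lfloor n/(2a)\rfloor$. There is a simple unweighted colored $n$-vertex graph $G$ whose only $f$-CFT $(2k-1)$-spanner is $G$ itself, with
\[
|E(G)|\ge\min\big\{n^2/32,\ a^2b\cdot\gamma(2s)/4\big\}.
\]
Under the Girth Conjecture, this is $\Omega(\min\{n^2,B\})$.
\end{theorem}
\begin{proof}
Take disjoint blocks $L_1,\dots,L_a,R_1,\dots,R_a$ of $s\ge1$ vertices each, and note that $as\ge n/4$. Any other vertices stay isolated. Fix a graph $\Gamma$ of girth $>2k$ with $2s$ vertices and $\gamma(2s)$ edges. For all $i,j\in[a]$ and $\ell\in[b]$, place a copy $\Gamma_{ij\ell}$ of $\Gamma$ on $L_i\cup R_j$, using independent uniformly random bijections.

Join $u\in L_i$ to $v\in R_j$ in $G$ if $\{u,v\}$ is an edge of $\Gamma_{ij\ell}$ for some $\ell$, and \emph{label} this edge with the least such $\ell$. If vertices are colored, give each block its own color, and let the other vertices reuse any of these colors. If edges are colored, give each label its own new color.

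\emph{Every edge is necessary.} Let $e$ join $L_i$ to $R_j$ and have label $\ell$. Let $F$ consist of all colors outside $D(e)$, so
\[
|F|\le 2(a-1)+(b-1)\le 3(t-1)\le f .
\]
The graph $G-F$ contains $e$, and all its edges lie in $\Gamma_{ij\ell}$. It therefore has no other path of at most $2k-1$ edges between the endpoints of $e$. So every $f$-CFT $(2k-1)$-spanner contains $e$.

\emph{There are many edges.} A given pair in $L_i\times R_j$ is an edge of $\Gamma_{ij\ell}$ with probability $\delta=\gamma(2s)/\binom{2s}{2}\ge\gamma(2s)/(2s^2)$. It is thus an edge of $G$ with probability
\[
1-(1-\delta)^b\ge1-\exp(-b\delta)\ge\tfrac12\min\{1,b\delta\}.
\]
There are $(as)^2$ pairs in total, so some outcome has
\[
|E(G)|\ge\tfrac12(as)^2\min\{1,b\delta\}\ge\min\big\{n^2/32,\ a^2b\cdot\gamma(2s)/4\big\}.
\]
Finally, the Girth Conjecture gives $a^2b\cdot\gamma(2s)=\Omega(b\,a^{1-1/k}n^{1+1/k})$. This is $\Omega(B)$ if $a=t^\nu$, and $\Omega(n^2)$ if $a=\lfloor n/2\rfloor$.
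\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Multi-Graphs]
If parallel edges are allowed, join $u$ to $v$ once for every $\ell$ with $\{u,v\}\in E(\Gamma_{ij\ell})$. Every edge is still necessary, and the expected size is $(as)^2b\delta\ge a^2b\cdot\gamma(2s)/2$. Under the Girth Conjecture, this is $\Omega(B)$ with no cap of $n^2$, provided that $f\le n$ when vertices are colored.
\end{remark}

\begin{remark}[Unconditional Optimality]\label{rem:unconditional}
For $2\le N\le N'$, averaging over the $N$-vertex induced subgraphs of an extremal graph gives $\gamma(N')\le\gamma(N)\binom{N'}2/\binom N2\le 2(N'/N)^2\gamma(N)$. So changing the argument of $\gamma$ by a constant factor changes its value by at most a constant factor. Put $A=\min\{f^\nu,n\}$. In both Theorem~\ref{thm:upper} and Theorem~\ref{thm:lower}, we have $a=\Theta(A)$ and $b=\Theta(f^\mu)$, and the argument of $\gamma$ is $\Theta(n/A)$ and at least $2$. Hence, with no assumption on $\gamma$, the worst-case size of an optimal $f$-CFT $(2k-1)$-spanner of a simple graph is
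\[
\Theta\Big(\min\big\{n^2,\ f^\mu A^2\cdot\gamma\big(2\lceil n/A\rceil\big)\big\}\Big),
\]
and Algorithm~\ref{alg:greedy} always stays within this bound.
\end{remark}

\section{Efficient Constructions}\label{sect:efficient}

A direct implementation of Algorithm~\ref{alg:greedy} tries all fault sets. Freshness, in contrast, can be checked by one breadth-first search. We can therefore use the sampling test of \cite{BDR21}, with random hashes in place of random vertex sets.

\begin{theorem}
There is a randomized polynomial-time algorithm that, with probability at least $1-1/n$, outputs an $f$-CFT $(2k-1)$-spanner with $O(B)$ edges.
\end{theorem}
\begin{proof}
Let $m=|E(G)|$ and $T=\lceil96\ln(n+m)\rceil$. Start with an edgeless $H$ and scan the edges in order. For each edge $e$, draw $T$ new random hashes, and add $e$ if it is fresh for at least $3T/8$ of them. This takes $mT$ breadth-first searches.

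Let $p_e$ be the probability that $e$ is fresh under a random hash. It is determined by $H_{<e}$. Hoeffding's inequality \cite{Hoe63} states that the mean of $T$ independent indicators deviates from its expectation by $\varepsilon$ or more with probability at most $2\exp(-2\varepsilon^2T)$. Apply it to each $e$ with $\varepsilon=1/8$, conditionally on $H_{<e}$. Except with probability $2m/(n+m)^3\le 1/n$, every rejected edge has $p_e<1/2$ and every added edge has $p_e>1/4$.

Fix an output $H$ with this property. By Lemma~\ref{lem:many}, it needs no rejected edge, so it is a spanner by Observation~\ref{obs:correct}. Under a new random hash, the expected number of fresh edges of $H$ is $\sum_{e\in E(H)}p_e\ge|E(H)|/4$. By Lemma~\ref{lem:few}, $|E(H)|$ is at most twice the bound of Theorem~\ref{thm:upper}.
\end{proof}

\section{Conclusion}

The upper and lower bounds for CFT spanners describe the same object: $\Theta(f^\mu)$ high-girth graphs on each pair of $\Theta(\min\{f^\nu,n\})$ vertex blocks. Large color classes cause no difficulty, because they can be cut after the hash is fixed. We end with two questions.
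\begin{itemize}
\item Can the hash families and data structures of \cite{BDR21,KP21} give a deterministic construction of size $O(B)$ that is as fast as the one for uncolored vertex faults?
\item Can hashing and cutting also simplify the local algorithms of \cite{PPST25}?
\end{itemize}

\appendix
\section{Color Lists}\label{sect:lists}

Now let $\mu,\nu\ge0$ be any fixed integers. Each edge carries a list of at most $\mu$ colors, and each vertex a list of at most $\nu$ colors. The set $D(e)$ is the union of the lists of $e$ and its endpoints, so $|D(e)|\le r:=\max\{1,\mu+2\nu\}$.

\begin{theorem}[\cite{PST24}]
Theorem~\ref{thm:main} holds for color lists with $B=f^{\mu+\nu(1-1/k)}n^{1+1/k}$, where the hidden constants may also depend on $\mu$ and $\nu$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Pad the lists with copies of a new dummy color, and regard them as $\mu$-tuples and $\nu$-tuples. A CFT spanner for the padded graph is also one for the original graph. Set $q=2rf$, and hash tuples coordinatewise. The union bound in Lemma~\ref{lem:many} becomes $rf/q=1/2$. Vertex lists have at most $q^\nu$ hashes and edge lists at most $q^\mu$, which is what Lemma~\ref{lem:few} uses. The rest of Section~\ref{sect:upper} is unchanged.

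\emph{Lower bound.} In Theorem~\ref{thm:lower}, set $t=\lceil f/r\rceil$ and take $2\nu+\mu$ disjoint palettes of $t$ colors each. Give the blocks $L_i$ distinct lists, each with one color from each of the first $\nu$ palettes. Do the same for the blocks $R_j$ with the next $\nu$ palettes, and for the labels with the last $\mu$ palettes. For an edge $e$ between $L_i$ and $R_j$ with label $\ell$, at most $r(t-1)\le f$ colors lie outside $D(e)$. Failing them leaves only edges of $\Gamma_{ij\ell}$, so $e$ is necessary. The edge count is unchanged.
\end{proof}

\end{document}
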